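\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\dC}{\mathbb C}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tX}{\widetilde X}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\hE}{\widehat E}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}

\title{Unobstructed lagrangian singularities\\ and the first Betti number of the Milnor fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Cohen--Macaulay lagrangian singularities with $T^2=0$ which have a smoothing that is mild in codimension one. We prove that their lagrangian deformation space is smooth, of dimension equal to the first Betti number of the Milnor fibre. As an application, every germ of a holomorphic integrable system with reduced fibre which satisfies Thom's condition has a torsion free obstruction module and can be quantized.
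\end{abstract}

\section{Introduction}

The lagrangian deformations of a plane curve singularity form a smooth space whose dimension is the Milnor number. The purpose of this paper is to prove the corresponding statement in higher dimension. The tangent space $LT^1_L$ to the deformations of a lagrangian germ $L$ was identified by Sevenheck and van Straten \cite{SS1} with the first cohomology of a complex $\cC^\bullet_L$, and the obstructions to preserving the lagrangian property lie in $H^2(\cC^\bullet_L)$. The smoothness criterion of \cite{SS2} asks for this group to vanish, which already fails for the product of two nodes. Following questions of Colin de Verdi\`ere \cite{CdV}, Garay and van Straten \cite{GS1} related $LT^1_L$ to the first Betti number of a smooth fibre, \emph{assuming} that an infinitesimally versal family over a smooth base exists. This assumption contains the vanishing of all obstructions, which is what we are going to prove.

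We work in the following situation. Let $M=(\dC^{2n},0)$, $n\geq2$, carry a holomorphic symplectic form $\omega$, and let $L\subset M$ be a reduced lagrangian germ. A lagrangian deformation is a flat family $\cL\subset M\times S$ with special fibre $L$ whose ideal is closed under the Poisson bracket. A \emph{smoothing} is such a family $t:X\to D$ over a disc with $X_t$ smooth for $t\neq0$. Its Milnor fibre is denoted by $F$.

\begin{definition}
A smoothing is \emph{mild} if there is an analytic subset $Y\subset L$ of codimension at least two such that, at each point of $L\setminus Y$, the embedding dimension of $L$ is at most $n+1$ and $X$ has at worst rational singularities.
\end{definition}

A smoothing is mild if its total space is smooth in codimension two. Every smoothing is mild if $L$ has only nodes in codimension one. The requirement on the embedding dimension is the codimension one part of ``condition P'' of \cite{SS1}. Nothing is assumed about the deeper strata.

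Our main result (theorem \ref{thmDef}) concerns a Cohen--Macaulay germ $L$ whose ordinary obstruction space $T^2_L$ vanishes, for instance a complete intersection or any Cohen--Macaulay surface in $\dC^4$. If $L$ has a mild smoothing, then \emph{its lagrangian deformations are unobstructed and}
$$\dim LT^1_L=b_1(F).$$

The second result concerns integrable systems $f=(f_1,\dots,f_n)$. Garay and van Straten \cite{GS2} showed that a germ satisfying Thom's condition can be quantized if a certain module $H^2(\cC^\bullet_f)$ is torsion free, and noted that this held in every case they knew. We prove that it holds whenever $f^{-1}(0)$ is reduced and $f$ satisfies Thom's condition or condition P (theorem \ref{thmInt} and proposition \ref{propThom}). For two degrees of freedom we determine exactly when torsion occurs (proposition \ref{propConv}).

Both results rest on theorem \ref{thmFree}, an analogue for two-forms of the freeness of the Brieskorn lattice \cite{Br,Seb}. For non-isolated singularities, modules of this kind were studied in \cite{vS,BS}, and they have torsion in general. The closest positive result that we know is Saito's degeneration theorem for cones over projective hypersurfaces with weighted homogeneous singularities \cite{Sa}. Our proof uses Steenbrink's logarithmic complexes \cite{St}, Varchenko's method of leading terms \cite{Va} and a surjectivity theorem of Du Bois \cite{DB}.

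\section{The complex $\cC^\bullet$ of a smoothing}

A lagrangian deformation $\cL\to S$ over a smooth base, with ideal $\cI$, carries the $\cO_S$-linear complex
$$\cC^p_\cL={\cH}om\Big(\bigwedge^p\cI/\cI^2,\cO_\cL\Big)$$
of \cite{SS1,Ga}. Where $\cL\to S$ is smooth, $\omega$ identifies it with the relative de Rham complex, and we write $d$ for its differential. By $H^k(\cC_\cL)$ we mean the cohomology of the stalk at the origin, so that $LT^1_L=H^1(\cC_L)$. A function killed by $d$ is constant on each component of $L$, hence $H^0(\cC_L)=\dC$.

We recall the decomposition principle of \cite{SS1} in its relative form \cite{Ga}. The finiteness assertion is that of the Brieskorn lattice with parameters \cite{Gr}.

\begin{lemma}\label{lemProd}
Near a point of $L$ of embedding dimension at most $n+1$, we have $\cL\cong\Sigma\times\dC^{n-1}$, where $\Sigma\to S$ is a family of reduced plane curves, and $\cC^\bullet_\cL$ is quasi-isomorphic to the inverse image of $\cC^0_\Sigma\to\cC^1_\Sigma$. In particular $\cH^2(\cC^\bullet_\cL)=0$ there, and the other cohomology sheaves are locally constant along $L_{reg}$ and along $\Sing L$, with stalks finite over $\cO_{S,0}$.
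\end{lemma}

Now let $X$ be a smoothing of a Cohen--Macaulay germ $L$. Then $X$ is Cohen--Macaulay and normal. The sheaves $\cC^p_X$ are reflexive, so their sections are just the relative $p$-forms on $X\setminus\Sing L$.

Let $\pi:\tX\to X$ be the functorial log resolution of $(X,L)$, see \cite{BM}. It is projective and an isomorphism over $X\setminus L$. Over a product chart as in lemma \ref{lemProd} it has the form $\tS\times\dC^{n-1}$. Write $\dv(t)=\sum m_iE_i$ and $E=\sum E_i$, and fix a common multiple $m$ of the $m_i$. For $\alpha\in\frac1m\dZ$ we put $\alpha^+=\alpha+\frac1m$ and
$$K^\bullet_\alpha=\Omega^\bullet_{\tX/D}(\log E)\Big(-\sum\lceil\alpha m_i\rceil E_i\Big),\qquad G^\bullet_\alpha=K^\bullet_\alpha/K^\bullet_{\alpha^+}.$$
We have $tK_\alpha=K_{\alpha+1}$. The sheaves $G^p_\alpha$ are locally free on the reduced union of those $E_i$ for which $\alpha m_i\in\dZ$. For a sheaf or complex $A$ on $\tX$, we write $H^k(A)_x$ for the stalk of $R^k\pi_*A$ at $x$, and we omit $x$ if it is the origin.

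The next lemma is a local version of results of Steenbrink \cite{St}.

\begin{lemma}\label{lemSt}
Let $x\in L$, with Milnor fibre $F_x$.
\begin{enumerate}
\item The $\dC\{t\}$-module $H^k(K^\bullet_\alpha)_x$ is free of finite rank, and it maps onto $H^k(G^\bullet_\alpha)_x$.
\item We have $H^k(K^\bullet_\alpha)_x[t^{-1}]=\cH^k(\cC^\bullet_X)_x[t^{-1}]$. After extension of scalars to the ring $\widetilde\cO$ of multivalued holomorphic functions of $t$, periods identify this space with $H^k(F_x,\dC)\otimes\widetilde\cO$.
\item In the derived category, $G^\bullet_\alpha$ is a direct summand of the nearby cycle complex $\psi_t\dC_{\tX}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a point where $t=x_1^{m_1}\cdots x_r^{m_r}$. Put $e=\gcd(m_1,\dots,m_r)$ and $u=\prod x_i^{m_i/e}$. Decomposing into monomials, one finds that the cohomology of the stalk of $K^\bullet_\alpha$ is
$$u^{\lceil\alpha e\rceil}\dC\{u\}\otimes\bigwedge\nolimits^\bullet\Big(\bigoplus\dC\,\frac{dx_i}{x_i}\Big/\dC\,\frac{dt}t\Big).$$
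Thus the cohomology sheaves are constructible on $E$ with stalks finite over $\dC\{t\}$, and $H^k(K^\bullet_\alpha)_x$ is finitely generated.

The Gauss--Manin operator $t\partial_t$ acts on all these complexes in the derived category, and it multiplies $u^j$ by $j/e$. So $t\partial_t-\alpha$ is nilpotent on $H^k(G^\bullet_\alpha)_x$ and bijective on $H^{k+1}(K^\bullet_{\alpha^+})_x$. The connecting map between these groups therefore vanishes. This gives the surjectivity in 1. It also shows that all maps $H^k(K^\bullet_{\alpha^+})_x\to H^k(K^\bullet_\alpha)_x$ are injective, hence so is multiplication by $t$.

The equality in 2 holds because $\pi$ is an isomorphism outside $L$. The statement on periods can be checked on the stalks above, where the local Milnor fibre is homotopy equivalent to $e$ tori, distinguished by the value of $u$. Finally, $K^\bullet_0/K^\bullet_1\cong\psi_t\dC_{\tX}$ by \cite{St}, and the $G^\bullet_\alpha$ with $0\le\alpha<1$ are the generalized eigenspaces of $t\partial_t$ on it.
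\end{proof}

\begin{lemma}\label{lemDepth}
Let $W\subset X$ be analytic of codimension at least $c$. Then $\cH^j_W(R\pi_*K^0_\alpha)=0$ for $j<c$, and $\cH^j_W(R\pi_*G^0_\alpha)=0$ for $j<c-1$.
\end{lemma}

\begin{proof}
By the relative Kawamata--Viehweg theorem \cite{Na}, the sheaf $\omega_{\tX}(\lceil\alpha\dv(t)\rceil)$ has no higher direct images. Let $\mathcal J$ be its direct image, and embed $X$ in $\dC^N$ with codimension $b$. Duality gives $R\pi_*K^0_\alpha=R{\cH}om(\mathcal J,\omega_{\dC^N})[b]$, which is locally a complex of free $\cO_{\dC^N}$-modules in degrees $\geq-b$. Since $\cH^j_W(\cO_{\dC^N})=0$ for $j<b+c$, the first claim follows. The second is a consequence of the first.
\end{proof}

\section{Freeness of the cohomology}

Everything else in the paper will be deduced from the following result.

\begin{theorem}\label{thmFree}
Let $X$ be a mild smoothing of a Cohen--Macaulay lagrangian germ. A closed element $\eta\in\cC^2_{X,0}$ whose cohomology class vanishes on the smooth fibres is exact. The $\dC\{t\}$-modules $H^1(\cC_X)$ and $H^2(\cC_X)$ are free of ranks $b_1(F)$ and $b_2(F)$.
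\end{theorem}

The proof has two parts. We first bound the poles of $\eta$ on $\tX$, which provides a primitive in hypercohomology. We then remove the \v Cech component of this primitive, one pole order at a time. Put $\alpha_0=-1+\frac1m$, so that
$$K^p_{\alpha_0}=\Omega^p_{\tX/D}(\log E)(\dv(t)-E).$$
As $L$ is reduced, sections of this sheaf have no poles along $L_{reg}$. Hence $\pi_*K^p_{\alpha_0}\subset\cC^p_X$.

\begin{lemma}\label{lemPole}
Outside $Y$ we have $\pi_*K^p_{\alpha_0}=\cC^p_X$. An element $\eta$ as in the theorem lies in $H^0(K^2_{\alpha_0})$.
\end{lemma}

\begin{proof}
In a product chart, $dt\wedge{}$ identifies $\cC^1_\Sigma$ with $\omega_\Sigma$, and it identifies the sheaf $K^1_{\alpha_0}$ of $\tS$ with $\omega_{\tS}$. The surface $\Sigma$ has a rational singularity, so $\omega_\Sigma$ is the direct image of $\omega_{\tS}$. The first claim follows.

By lemma \ref{lemSt}, $t^N\eta$ is exact near the origin for some $N$. Suppose that the largest $\alpha$ with $\eta\in H^0(K^2_\alpha)$ is smaller than $\alpha_0$, and let $\theta\neq0$ be the image of $\eta$ in $G^2_\alpha$. The support of $\theta$ lies over $Y$. For every $w\in L$ near the origin, the class of $\eta$ in $H^2(K^\bullet_\alpha)_w$ is torsion and hence zero. So the class of $\theta$ in $H^2(G^\bullet_\alpha)_w$ vanishes.

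Let $W=\pi(\operatorname{supp}\theta)$. Near a smooth point $w$ of $W$, choose functions $z=(z_1,\dots,z_e)$ on $X$ which are coordinates on $W$. We have $e\leq n-2$. By Sard's theorem we can choose $w$ so that $z\circ\pi$ is a submersion on every stratum of $E$ near $\pi^{-1}(w)$. There the $dz_j$ are part of a basis of $\Omega^1_{\tX/D}(\log E)$.

Filter $G^2_\alpha$ by the number of factors $dz_j$, and let $\sum_{|I|=q}dz_I\wedge\theta_I$ be the first non-zero graded part of $\theta$. Moving $w$ slightly, we may assume that some $\theta_I$ has a non-zero restriction $\theta'$ to the slice $\tX'=\{z=z(w)\}$. This slice is a manifold on which $t$ defines a normal crossing divisor. Let $G'^\bullet_\alpha$ be the corresponding complex. Then $\theta'$ is a section of $G'^p_\alpha$, where $p=2-q$. Its support is a union of components $E'_i$ of $E\cap\tX'$ contained in $\pi^{-1}(w)$. These are projective manifolds.

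The restriction of $G'^\bullet_\alpha$ to such a component is the logarithmic de Rham complex of a line bundle with connection. The connection has finite monodromy, with flat section $t^\alpha$, and its residues are $\lceil\alpha m_j\rceil-\alpha m_j\in[0,1)$. The Hodge spectral sequence of such a complex degenerates at $E_1$ \cite[Theorem 3.2]{EV}. So its global sections are closed and inject into its hypercohomology. It follows that $\theta'$ is closed, and that its class in $H^p(G'^\bullet_\alpha)_w$ is not zero.

If $p=2$, this class is the restriction of the class of $\theta$, which is a contradiction. If $p<2$, we use that it comes from cohomology with support in $\pi^{-1}(w)$. The map $\pi$ is an embedding on $\tX'\setminus E$, so $R\pi_*\psi_t\dC_{\tX'}[n-e]$ is a perverse sheaf. Hence $H^p_{\pi^{-1}(w)}(\psi_t\dC_{\tX'})=0$ for $p<n-e$, in particular for $p<2$. Part 3 of lemma \ref{lemSt}, applied on $\tX'$, again gives a contradiction.
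\end{proof}

For the second part we need a cyclic cover. Let $\widehat X$ be the normalization of the base change of $\tX$ by $t=s^m$, with projection $\nu:\widehat X\to\tX$. The divisor $\hE=\{s=0\}$ is reduced, and the decompositions into eigensheaves of the Galois group are
$$\nu_*\cO_{\widehat X}=\bigoplus_{a=0}^{m-1}s^aK^0_{-a/m},\qquad\nu_*\cO_{\hE}=\bigoplus_{-1<\alpha\leq0}G^0_\alpha.$$
Locally constant functions on $\hE$ give closed sections. Thus the map $H^1(\nu_*\dC_{\hE})\to H^1(G^0_\alpha)$ factors through $H^1(G^\bullet_\alpha)$. Let $\hE_x$ be the reduced fibre of $\hE$ over $x\in L$, so that $H^1(\nu_*\dC_{\hE})_x=H^1(\hE_x,\dC)$.

Put $Z=\Sing L\setminus Y$, and let $-1<\alpha<0$. The sheaf $G^0_\alpha$ is supported over $Z\cup Y$. Applying lemma \ref{lemDepth} to this set and then to $Y$, we obtain
\begin{equation}\label{eqDepth}
\pi_*G^0_\alpha=0,\qquad\cH^0_Y(R^1\pi_*G^0_\alpha)=0.
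\end{equation}
In a product chart at $x\in Z$ we have $R^1\pi_*G^0_\alpha=H^1(\tS,G^0_\alpha)\otimes\cO_Z$. We call a section \emph{horizontal} if it is constant in these charts.

The fibre $\hE_x$ is a connected nodal curve or a point. The Galois group acts trivially on the components of $\hE$ above the strict transform of $L$. Therefore $H^1(\tS,G^0_\alpha)$ is an eigenspace of $H^1(\hE_x,\cO)$. Since $H^1(\hE_x,\dC)\to H^1(\hE_x,\cO)$ is onto, the horizontal germs at $x$ are exactly those coming from $H^1(\hE_x,\dC)$. In particular the notion does not depend on the chart.

\begin{lemma}\label{lemHor}
Let $-1<\alpha<0$. Every $h\in H^1(G^0_\alpha)$ which is horizontal along $Z$ lies in the image of $H^1(G^\bullet_\alpha)$.
\end{lemma}

\begin{proof}
Regard $h$ as a class in $H^1(\nu_*\cO_{\hE})$. The variety $\hE_0$ is projective. By \cite{DB}, the composition
$$H^1(\hE_0,\dC)\longrightarrow H^1(\hE_0,\cO)\longrightarrow H^1(\hE_0,\underline\Omega^0)$$
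is surjective. Here $\underline\Omega^0$ is the Du Bois complex, which is functorial and equals $\cO$ on a nodal curve. Subtract from $h$ the image of a suitable class of $H^1(\hE_0,\dC)$ in the same eigenspace. The difference, again called $h$, is still horizontal, and it pulls back to zero on every nodal curve mapping to $\hE_0$. It is enough to prove that now $h=0$. By (\ref{eqDepth}), we only have to show that $h$ vanishes at one point of each connected component of $Z$.

Take an arc $\gamma:(\Delta,0)\to(L,0)$ which maps the punctured disc $\Delta^*$ into the given component. The curves $\hE_{\gamma(\tau)}$ form a locally trivial family over $\Delta^*$. We may assume that their arithmetic genus is positive. By stable reduction for maps \cite{FP}, after a finite base change this family extends to a family of nodal curves $p:\cW\to\Delta$ with a map $\cW\to\hE$ over $\gamma$. The class $h$ gives a section $\sigma$ of the vector bundle $R^1p_*\cO_\cW$ with $\sigma(0)=0$. On $\Delta^*$, it is locally the image of a section of $R^1p_*\dC$.

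Pass to the stable model of $\cW$, after marking a section if the genus is one. This changes neither $R^1p_*\cO$ nor $R^1p_*\dC$. The stable model has constant moduli, so it is a product $C\times\Delta$ near $0$. Now $\sigma$ is a holomorphic map $\Delta\to H^1(C,\cO_C)$ which is locally constant on $\Delta^*$ and vanishes at $0$. Hence $\sigma=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmFree}]
For $\alpha_0\leq\alpha\leq0$ consider the two-term complex
$$B_\alpha=\big[K^0_\alpha\stackrel d\longrightarrow K^1_{\alpha_0}\big].$$
Differentiation gives maps $d:H^1(B_\alpha)\to H^0(K^2_{\alpha_0})$. At every point there is an exact sequence
\begin{equation}\label{eqB}
0\to H^1(K^\bullet_{\alpha_0})\to H^1(B_{\alpha_0})\stackrel d\to H^0(K^2_{\alpha_0})_{closed}\to H^2(K^\bullet_{\alpha_0}).
\end{equation}
We show by induction that, for each $\alpha$, we have $\eta=d\xi$ with $\xi\in H^1(B_\alpha)$. For $\alpha=\alpha_0$ this follows from lemma \ref{lemPole}, because the class of $\eta$ is a torsion element of the free module $H^2(K^\bullet_{\alpha_0})$.

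Suppose that $\xi$ has been found for some $\alpha<0$. Let $\tilde h\in H^1(K^0_\alpha)$ and $h\in H^1(G^0_\alpha)$ be its images. We claim that $h$ is horizontal. Near $x\in Z$ we have $\eta=d\beta$ for a section $\beta$ of $\pi_*K^1_{\alpha_0}$, by lemmas \ref{lemProd} and \ref{lemPole}. By (\ref{eqB}), $\xi-\beta$ defines a class in $H^1(K^\bullet_{\alpha_0})_x$. By the Poincar\'e lemma on the factor $\dC^{n-1}$, this class is pulled back from $\tS$. So the image of $\tilde h$ in $H^1(\tS,K^0_{\alpha_0})\otimes\cO_Z$ is constant. The first equation in (\ref{eqDepth}) shows that $H^1(\tS,K^0_\alpha)\to H^1(\tS,K^0_{\alpha_0})$ is injective. Hence $\tilde h$ is constant, and the claim follows.

By lemmas \ref{lemHor} and \ref{lemSt}, $h$ is the image of a class $\kappa\in H^1(K^\bullet_\alpha)$. Mapping $\kappa$ to $H^1(B_\alpha)$, we have $d(\xi-\kappa)=\eta$. The exact sequence $0\to B_{\alpha^+}\to B_\alpha\to G^0_\alpha\to0$ shows that $\xi-\kappa$ comes from $H^1(B_{\alpha^+})$. This completes the induction.

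We arrive at $\xi\in H^1(B_0)$, where $K^0_0=\cO_{\tX}$. The sheaf $R^1\pi_*\cO_{\tX}$ is supported on $Y$. By lemma \ref{lemDepth} it embeds into $\cH^2_Y(\cO_X)$, which vanishes since $X$ is Cohen--Macaulay and $\codim_XY\geq3$. So $\xi$ is represented by an element of $H^0(K^1_{\alpha_0})\subset\cC^1_{X,0}$, and $\eta$ is exact.

In particular $H^2(\cC_X)$ is torsion free. So is $H^1(\cC_X)$: if $t\beta=dg$, then $g$ is constant on $L$, hence $g=c+tg'$ and $\beta=dg'$. For $\alpha\ll0$ we have $\cC^\bullet_X\subset\pi_*K^\bullet_\alpha$. Lemma \ref{lemSt} now shows that both modules are finitely generated and have the stated ranks.
\end{proof}

\section{Deformations}

Recall that $T^2_L=0$ for every reduced germ in the linkage class of a complete intersection \cite{Bu}. This includes the Cohen--Macaulay germs of codimension two.

\begin{theorem}\label{thmDef}
Let $L$ be a Cohen--Macaulay lagrangian germ with $T^2_L=0$ which has a mild smoothing with Milnor fibre $F$. Then $\dim LT^1_L=b_1(F)$, and the lagrangian deformations of $L$ are unobstructed. Thus the base ring of the formal semi-universal lagrangian deformation is $\dC[[\epsilon_1,\dots,\epsilon_\mu]]$ with $\mu=b_1(F)$.
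\end{theorem}

\begin{proof}
The module $T^2_{X/D}/t\,T^2_{X/D}$ embeds into $T^2_L$, so $T^2_{X/D}=0$. Its submodule $Ext^1(\cI/\cI^2,\cO_X)$ vanishes as well. The injective map $\cC^p_X/t\,\cC^p_X\to\cC^p_L$ is therefore bijective for $p\leq1$. Since $H^2(\cC_X)$ has no torsion, the long exact sequence for multiplication by $t$ gives
$$LT^1_L=H^1(\cC_X)/t\,H^1(\cC_X).$$
By theorem \ref{thmFree}, this space has dimension $\mu=b_1(F)$.

We now construct compatible lagrangian deformations $X_k$ of $X$ over the rings $\dC\{t\}[\epsilon_1,\dots,\epsilon_\mu]/(\epsilon)^{k+1}$. A basis of $H^1(\cC_X)$ defines $X_1$. Given $X_{k-1}$, the vanishing of $T^2_{X/D}$ provides a flat lifting $X_k$, not necessarily lagrangian. Outside $\Sing L$ it is smooth over its base, and $\omega$ restricts to a closed relative form
$$\omega|_{X_k}=\sum_{|a|=k}\epsilon^a\eta_a,\qquad\eta_a\in\cC^2_{X,0}.$$
Fix $t\neq0$. The relative de Rham cohomology of the resulting deformation of the manifold $X_t$ is $H^\bullet(X_t,\dC)\otimes\dC[\epsilon]/(\epsilon)^{k+1}$. The class of $\omega$ in it is zero, because $\omega$ is exact on $M$. Hence each $\eta_a$ has zero class on $X_t$, and theorem \ref{thmFree} gives $\eta_a=d\phi_a$.

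The $\phi_a$ are sections of the normal sheaf $\cC^1_X$. Changing the lifting by $-\sum\epsilon^a\phi_a$ changes $\omega|_{X_k}$ by $-\sum\epsilon^ad\phi_a$, by Cartan's formula. The ideal of the new lifting is involutive outside $\Sing L$. By flatness, $\cO_{X_k}$ has no sections supported on $\Sing L$, so the ideal is involutive everywhere.

Setting $t=0$, we obtain a formal lagrangian deformation of $L$ over $\dC[[\epsilon]]$ with bijective Kodaira--Spencer map. It is versal by the usual argument. Indeed, a classifying map and a hamiltonian equivalence both lift along a small extension of Artin rings. Two liftings of a deformation differ by a cocycle in $\cC^1_L$, which can be absorbed into the lifted map and equivalence.
\end{proof}

\paragraph{Remark:} If $L$ is moreover a complete intersection surface, then $\cC^\bullet_L=\cC^\bullet_X/t\,\cC^\bullet_X$ ends in degree two. Theorem \ref{thmFree} then also gives $\dim H^2(\cC_L)=b_2(F)$.

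\section{Integrable systems}

By an integrable system we mean a germ $f:M\to S=(\dC^n,0)$ with Poisson commuting components, such that the fibre $L=f^{-1}(0)$ is reduced of dimension $n$. It is a lagrangian deformation of $L$. Its complex $\cC^\bullet_f$ is the Koszul complex of the hamiltonian fields $H_1,\dots,H_n$ of the components, acting on $\cO_M$. This complex is linear over $R=\cO_{S,0}$, whose maximal ideal is denoted by $\fm$.

We say that $f$ satisfies \emph{condition $P_1$} if $\rk df\geq n-1$ on $L$ outside a subset of codimension two. This is a part of condition P.

\begin{theorem}\label{thmInt}
Let $f$ be an integrable system satisfying condition $P_1$.
\begin{enumerate}
\item For almost all lines $\ell\subset S$ through the origin, $X_\ell=f^{-1}(\ell)$ is a mild smoothing. Hence theorem \ref{thmDef} applies to $L$.
\item The $R$-module $H^1(\cC_f)$ is free, and $H^1(\cC_f)/\fm H^1(\cC_f)=LT^1_L$.
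\item The $R$-module $H^2(\cC_f)$ is torsion free.
\item There are $F_1,\dots,F_n\in\cO_{M,0}[[\hbar]]$ with $F_i\equiv f_i\bmod\hbar$ which commute for the Moyal product.
\end{enumerate}
\end{theorem}

Part 1 is elementary. By Sard's theorem for $M\setminus L\to\mathbb P^{n-1}$, the space $X_\ell\setminus L$ is smooth for almost all $\ell$. The parameter $t$ is constant on each component of its critical locus, so $X_\ell$ is a smoothing near the origin. On each $(n-1)$-dimensional component of $\Sing L$, choose a point where $\rk df=n-1$. A general line is transversal to the image of $df$ at these points, so $X_\ell$ is smooth there. Thus it is mild.

To pass from lines to the whole base, we need a formal step and a convergence step.

\begin{lemma}\label{lemFormal}
Let $\eta\in\fm^k\cC^2_{f,0}$ be closed, and exact on $X_\ell$ for almost all $\ell$. Then $\eta\in d(\fm^k\cC^1_{f,0})+\fm^{k+1}\cC^2_{f,0}$.
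\end{lemma}

\begin{proof}
As $f$ is flat, $\eta$ has an initial form in $\fm^k/\fm^{k+1}\otimes\cC^2_{L,0}$. We view it as a polynomial map $\dC^n\to\cC^2_{L,0}$. Over the line $\ell=\{tv\}$ we have $\eta=t^k\eta'$, and $\eta'|_L$ is the value of this map at $v$. By theorem \ref{thmFree}, $\eta'$ is exact for almost all $v$. So all coefficients of the initial form lie in $d\,\cC^1_{L,0}$.
\end{proof}

\begin{lemma}\label{lemConv}
The module $H^1(\cC_f)$ is finitely generated, and its completion is $\varprojlim H^1(\cC_f/\fm^k\cC_f)$. A class in $H^2(\cC_f)$ which vanishes in $H^2(\cC_f/\fm^k\cC_f)$ for all $k$ is zero.
\end{lemma}

\begin{proof}
Choose $w_1,\dots,w_n\in\cO_{M,0}$ forming a system of parameters on $L$, such that $w_1$ and $w_2$ vanish at the points of $L$ where $\rk df<n-1$. Let $j$ be the inclusion of $L\setminus\{w_1=w_2=0\}$ into $L$. In this proof all sheaves on $M$ are restricted topologically to $L$. By lemma \ref{lemProd}, $j^{-1}\cC^\bullet_f$ is constructible with stalks finite over $R$. Hence
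$$P=(Rj_*j^{-1}\cC^\bullet_f)_0$$
is quasi-isomorphic to a bounded complex of finite free $R$-modules, by which we replace it. Since $R/\fm^k$ has a finite free resolution, the same construction applied to $\cC_f/\fm^k\cC_f$ yields $P/\fm^kP$. Put $Q=H^1(P)$. By the Artin--Rees lemma, $\widehat Q=\varprojlim H^1(P/\fm^kP)$, and $H^2(P)$ embeds into $\varprojlim H^2(P/\fm^kP)$.

The map $(w,f)$ is finite and flat. So the direct image of $\cO_M|_L$ is a finite sum of copies of $\cO_{\dC^n\times S}|_{\dC^n\times0}$. The set
$$\{|w_i|\leq r\text{ for all }i,\ \max(|w_1|,|w_2|)\geq r'\}$$
is a union of two Stein compacts. By Mayer--Vietoris, sections over it extend to the polydisc, and its first cohomology consists of Laurent series in which both $w_1$ and $w_2$ have negative exponents. Let $r'$ and then $r$ tend to zero. There is no $\varprojlim^1$ term, since the sections do not depend on $r'$. We find that $(j_*j^{-1}\cO_M)_0=\cO_{M,0}$, and that the Laurent coefficients define an $R$-linear injection
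$$\rho:(R^1j_*j^{-1}\cO_M)_0\longrightarrow\prod R.$$
The hypercohomology spectral sequence now gives an exact sequence
$$0\to H^1(\cC_f)\to Q\to N\to H^2(\cC_f)\to H^2(P),\qquad N\subset(R^1j_*j^{-1}\cO_M)_0.$$
All of this holds modulo $\fm^k$ as well, compatibly with reduction.

On a finitely generated submodule of $N$, some finite set $\rho_I$ of components of $\rho$ is already injective. Indeed, such a submodule is torsion free, so the rank of a non-zero kernel can be lowered by adding a component. Thus $H^1(\cC_f)$ is the kernel of a map $\rho_I:Q\to R^I$, and its completion is the kernel of $\widehat Q\to\widehat R^I$. The submodule $\varprojlim H^1(\cC_f/\fm^k\cC_f)$ of $\widehat Q$ contains this completion and is killed by $\rho_I$. This proves the first statement.

A class as in the second statement vanishes in $H^2(P)$, so it comes from some $h\in N$. For each $k$, the preimages in $H^1(P/\fm^kP)$ of the reduction of $h$ form a non-empty affine space of finite dimension. A compatible choice gives $\hat u\in\widehat Q$ with $\rho_I(\hat u)=\rho_I(h)$ for every finite $I$. Choose $I$ so that $\rho_I$ is injective on the module generated by $h$ and the image of $Q$. By faithful flatness of $\widehat R$, we have $\rho_I(h)\in\rho_I(Q)$. So $h$ lies in the image of $Q$, and the class is zero.
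\end{proof}

\begin{proof}[Proof of theorem \ref{thmInt}]
Apply lemma \ref{lemFormal} to $\eta=d\beta$, where $\beta$ is a one-cocycle modulo $\fm^k$. It shows that $\beta$ lifts to a cocycle modulo $\fm^{k+1}$. Moreover $H^0(\cC_f/\fm^k\cC_f)=R/\fm^k$, by induction from $H^0(\cC_L)=\dC$. So the sequences
$$0\to\fm^k/\fm^{k+1}\otimes LT^1_L\to H^1(\cC_f/\fm^{k+1}\cC_f)\to H^1(\cC_f/\fm^k\cC_f)\to0$$
are exact. The inverse limit is therefore a free $\widehat R$-module on lifts of a basis of $LT^1_L$. Part 2 follows from lemma \ref{lemConv}.

Together, the two lemmas show that \emph{a class in $H^2(\cC_f)$ which vanishes on almost all $X_\ell$ is zero}. A torsion class remains torsion on almost all lines, where it vanishes by theorem \ref{thmFree}. This proves part 3.

For part 4 we use two results of Garay and van Straten \cite{GS2}, stated there for the normal product, which is equivalent to the Moyal product. First, the obstruction to extending a quantization of finite order by one further order in $\hbar$ is a class $\chi\in H^2(\cC_f)$. Second, the restriction of $\chi$ to a smooth Stein fibre has zero de Rham class. By theorem \ref{thmFree}, $\chi$ vanishes on almost all $X_\ell$. Hence $\chi=0$, and we conclude by induction on the order.
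\end{proof}

It remains to discuss condition $P_1$. Thom's condition $a_f$ provides a stratification of $L$ with the following property: if regular points of $f$ tend to $x\in L$, then any limit of the tangent spaces to their fibres contains the tangent space of the stratum through $x$.

\begin{proposition}\label{propThom}
Let $f$ be an integrable system. Let $x$ be a point near which $\Sing L$ is smooth of dimension $n-1$, and let $z:(M,x)\to\dC^{n-1}$ restrict to coordinates on $\Sing L$. If $z$ is a submersion on the fibres of $f$ at all regular points of $f$ near $x$, then $\rk df(x)=n-1$. In particular, Thom's condition implies condition $P_1$.
\end{proposition}

\begin{proof}
By assumption, $f$ and $g=(f,z):M\to\dC^{2n-1}$ have the same critical set $\Gamma$ near $x$. The fibre of $g|_\Gamma$ through $x$ is a point, so $g|_\Gamma$ is finite, and $\dim\Gamma\leq2n-2$ by Sard's theorem. This is the expected dimension for a matrix of size $(2n-1)\times2n$. By \cite{BR}, the cokernel of $dg$ is a Cohen--Macaulay module of pure dimension $2n-2$.

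At a general point $y$ of any component of $\Gamma$, the map $g|_\Gamma$ is an immersion. Since $\rk df(y)\leq n-1$, this forces $\rk df(y)=n-1$. The fields $H_i$ are tangent to $\Gamma$ and annihilate $f$. So they span an $(n-1)$-dimensional subspace of $T_y\Gamma$ on which $dz$ is injective. It follows that the vectors $\partial/\partial z_j$ lie in the image of $dg$ near $y$. The cokernel of $dg$ has no embedded components, so the same holds near $x$.

We obtain vector fields $v_j$ with $v_j(f)=0$ and $v_j(z_k)=\delta_{jk}$. Outside $\Gamma$ they are combinations of the $H_i$ with unique holomorphic coefficients. These extend across $\Gamma$, which has codimension two. Hence the $H_i(x)$ span a space of dimension $n-1$.

Under Thom's condition, the hypothesis holds at a general point of each $(n-1)$-dimensional component of $\Sing L$. This gives the last statement.
\end{proof}

\begin{proposition}\label{propConv}
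Let $n=2$. The modules $\cH^2(\cC^\bullet_f)_x$ are torsion free for all $x\in L$ near the origin if and only if $f$ satisfies condition $P_1$.
\end{proposition}

\begin{proof}
One direction is theorem \ref{thmInt}. Suppose that $df$ vanishes along a curve in $L$. Fix a line $\ell$ such that $X_\ell$ is a smoothing, and a linear function $z$ which is not constant on the curve. Let $x$ be a general point of the curve. Then $g=(f,z)$ defines an isolated complete intersection curve singularity at $x$. By stratified triviality, its Milnor fibre $F'$ is homotopy equivalent to that of $X_\ell$ at $x$. By lemma \ref{lemSt}, there are finitely many classes in $\cH^1(\cC^\bullet_{X_\ell})_x$ whose periods detect every non-zero element of $H_1(F',\dC)$.

If $\cH^2(\cC^\bullet_f)_x$ were torsion free, these classes would lift to $\cH^1(\cC^\bullet_f)_x$, since $\ell$ is a divisor in $S$. Choose a good representative of $g$ on which the lifts are defined. By proposition \ref{propThom}, it contains a critical point $y$ of $g$ which is regular for $f$. The first homology of the Milnor fibre of $g$ at $y$ is non-zero and injects into $H_1(F',\dC)$. A cycle in it bounds in a fibre of $f$, because $f$ is smooth at $y$. So all the lifts have zero periods on it. Analytic continuation in the complement of the discriminant of $g$ gives a contradiction.
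\end{proof}

\section{Examples and remarks}

We begin with the $1:k$ resonance, $k\geq2$. On $\dC^4$, with $\omega=\sum dx_i\wedge dy_i$, let
$$f_1=x_1y_1+kx_2y_2,\qquad f_2=x_1^ky_2+y_1^kx_2.$$
The special fibre is reduced, and condition $P_1$ holds because $f_1$ has an isolated critical point. The flow of $f_1$ makes a general fibre $f^{-1}(s)$ a principal $\dC^*$-bundle over the affine curve
$$v^2=s_2^2-\tfrac4k\,u^k(s_1-u),\qquad u=x_1y_1,\quad v=x_1^ky_2-y_1^kx_2,$$
whose first Betti number is $k$. By quasi-homogeneity this fibre has the homotopy type of $F$. Hence $\dim LT^1_L=k+1$ and $\dim H^2(\cC_L)=k$. These are the numbers found by computer in \cite{SS1} for the resonances with $k=2,3,4$. The obstruction space becomes arbitrarily large, but the deformation space is always smooth.

Next we give an example which is not a complete intersection. In $T^*\dC^3$, let $X=\{x\wedge\xi=0\}$ and $t=\sum x_i\xi_i$, and put $q=\sum x_i^2$. The fibre $X_t$ is the graph of $\frac t2\,d\log q$ over $\{q\neq0\}$. The special fibre $L$ is the reduced union of the conormal spaces of $\dC^3$, of $\{q=0\}$ and of the origin. The space $X$ is determinantal of codimension two and smooth outside the origin. So $L$ is in the linkage class of a complete intersection, and the smoothing is mild. As $b_1(F)=1$, the deformation space of $L$ is a smooth curve.

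Finally, condition $P_1$ can fail. On $\dC^4$, with coordinates $a,b,c,z$, put $x_\pm=a\pm\sqrt c$ and $y_\pm=b\pm z\sqrt c$. Then
$$\omega=dy_+\wedge dx_++dy_-\wedge dx_-=2\,db\wedge da+dz\wedge dc$$
is symplectic. As in the method of separation of variables, define polynomials $f_1,f_2$ by the two equations $x_\pm^4+y_\pm^4=f_1x_\pm+f_2$. Where $c\neq0$, the fibres of $f$ are locally products of two reduced plane curves, so $\{f_1,f_2\}=0$. For $|z|<1$, the set $L\cap\{c=0\}$ is the $z$-axis, so $L$ is a reduced surface. Both polynomials lie in $(a,b,c)^2$, hence $df$ vanishes on this axis. By proposition \ref{propConv}, the sheaf $\cH^2(\cC^\bullet_f)$ has torsion.

\paragraph{Remark:} Our argument needs a smoothing, and it does not decide whether every lagrangian complete intersection satisfying condition P is unobstructed. Nor does it treat the modules $H^k(\cC_f)$ for $k\geq3$.

\end{document}
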